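\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title[Arrangements of at most 23 lines]{Arrangements of at most 23 lines: multinets and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the monodromy on the first cohomology of the Milnor fiber for essential arrangements of at most $23$ complex lines, with no restriction on the multiplicities of the points. One case is left open: the eigenvalues $\pm i$ for arrangements of $20$ lines with at least $25$ quadruple points, if such arrangements exist. In all other cases the monodromy is given by an explicit combinatorial formula. It is non-trivial exactly for reduced $3$-multinets, for the Hesse arrangement, and for an explicit list of arrangements of $15$ and $21$ lines.
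\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an arrangement $\A$ of $d$ lines in the complex projective plane, with reduced equation $Q=0$ and complement $M$. We assume throughout that $\A$ is essential, that is, its lines are not all concurrent. Multiplication by $\exp(2\pi i/d)$ acts on the Milnor fiber $F=\{Q=1\}\subset\C^3$ and induces the monodromy operator $h^1$ on $H^1(F,\C)$. This operator is semisimple, with characteristic polynomial
\[
\Delta_\A(t)=(t-1)^{d-1}\prod_{1<m\,\mid\, d}\Phi_m(t)^{b_m(\A)},
\]
where $\Phi_m$ is the $m$-th cyclotomic polynomial. We put $b_m(\A)=0$ if $m\nmid d$. A long-standing problem asks whether the intersection lattice determines $\Delta_\A$.

\medskip

When all points are double or triple, Libgober \cite{Li} proved that $h^1\ne Id$ forces $\A$ to be a $3$-net. Dimca, Ibadula and M\u{a}cinic \cite{DIM} proved that if $d\le14$ and all multiplicities are at most $5$, then $h^1\neq Id$ forces $\A$ to be a $3$-net or a $(4,3)$-net.

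Papadima and Suciu \cite{PS2} later showed that $b_3(\A)$ equals the mod $3$ Aomoto--Betti number $\beta_3(\A)$, a lattice invariant, provided that no point has multiplicity $6,9,12,\dots$. Without this proviso the equality is an open conjecture, see \cite{Su}. Its mod $2$ analogue fails for an arrangement of $16$ lines found by Yoshinaga \cite{Yo}. Recently Xie, Yu and Zheng \cite{XYZ} obtained a vanishing criterion which gives $b_m(\A)=0$ for all $m\ge6$.

\medskip

Our main result, Theorem \ref{main}, removes the multiplicity hypothesis from the theorem of \cite{DIM} and raises the number of lines to $23$. Let $d\le 23$, and if $d=20$ suppose that there are at most $24$ quadruple points. Then either $\A$ is the Hesse arrangement of $12$ lines, or
\[
\Delta_\A(t)=(t-1)^{d-1}(t^2+t+1)^{\beta_3(\A)} .
\]
We also determine all the arrangements in this range with $h^1\ne Id$. Those with multiplicities at most $5$ are nets, as in \cite{DIM}. The restriction for $d=20$ concerns only the eigenvalues $\pm i$. We have not been able to remove it, see Remark \ref{open}.

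As in \cite{MP, DIM, PS2}, we view modular cocycles as colourings of the lines. In section 2 we classify the mod $3$ colourings of at most $21$ lines, see Theorem \ref{class3}. In section 3 we prove two non-existence results for mod $2$ colourings. In section 4 these are combined with the criterion of \cite{XYZ} and with an inequality of Langer \cite{La}. No computer calculation is used.

By a \emph{point} of $\A$ we mean an intersection point. Its multiplicity is $m_p$, and $t_r$ is the number of points of multiplicity $r$. We write $\Sigma_m$ for the set of points with $m_p\geq3$ and $m\mid m_p$.

\section{Classification of mod 3 colourings}

\begin{definition}
A \emph{colouring} of $\A$ is a decomposition into disjoint classes $\A_c$, at least two of which are non-empty. We write $d_c=|\A_c|$, we let $Q_c=0$ be the reduced equation of $\A_c$, and we let $n_c(p)$ be the number of lines of colour $c$ through $p$. A point is \emph{mixed} if it lies on lines of at least two colours.

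A colouring with three classes is \emph{admissible} if $n_0(p)\equiv n_1(p)\equiv n_2(p)\pmod 3$ at every mixed point. It is a \emph{reduced $3$-multinet} \cite{FY} if $n_0(p)=n_1(p)=n_2(p)$ at every mixed point and each class is connected. Here two lines of a class are adjacent when they meet in a point which is not mixed. A \emph{$(k,q)$-net} is a colouring with $k$ classes of $q$ lines in which every mixed point lies on exactly one line of each class.
\end{definition}

For any colouring and any two colours $a\neq b$ we have
\begin{equation}\label{count}
\sum_{p\in L}n_b(p)=d_b\quad\text{for } L\in\A_a,\qquad\qquad \sum_p n_a(p)n_b(p)=d_ad_b .
\end{equation}
For an admissible colouring this gives $d_0\equiv d_1\equiv d_2\pmod3$, and hence $3\mid d$.

\begin{lemma}\label{cover}
Let $d\le21$, and let $P$ be a set of $k$ points of multiplicity at least $6$.
\begin{enumerate}
\item[(a)] One has $d\ge\sum_{p\in P}m_p-\binom k2$. If equality holds, then any two points of $P$ are joined by a line of $\A$, and no line of $\A$ contains three of them.
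\item[(b)] One has $k\le7$. If $k\ge6$, then $d=21$, all points of $P$ are sextuple, and equality holds in (a). If $k=7$, every line of $\A$ contains exactly two points of $P$.
\item[(c)] No point of $P$ lies on two lines of $\A$ that each contain at least three points of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j_L=|L\cap P|$, and let $u$ be the number of pairs in $P$ not joined by a line of $\A$. Since $1=j-\binom j2+\binom{j-1}2$ for $j\geq1$, the number of lines of $\A$ meeting $P$ is
\[
\sum_{p\in P}m_p-\binom k2+u+\sum_{j_L\ge3}\binom{j_L-1}{2}.
\]
This proves (a). It also proves (c), because five points violating (c) would require $30-10+2=22$ lines.

For (b), note that $6k-\binom k2=21$ when $k=6$ or $7$. Given seven points, their $21$ joins are thus all the lines of $\A$. The lines through any further point correspond to disjoint pairs among the seven, so there are at most three of them.
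\end{proof}

\begin{lemma}\label{balanced}
Let $d\le21$. A colouring with three classes such that $n_0(p)=n_1(p)=n_2(p)$ at every mixed point is a reduced $3$-multinet, and $Q_0,Q_1,Q_2$ belong to a pencil.
\end{lemma}

\begin{proof}
Write $n(p)$ for the common value. By \eqref{count} the classes have the same size $q$. Since $\A$ is essential, $n(p)<q$, so each line contains at least two mixed points. If $n(p)\ge2$ for all mixed $p$, there are therefore at least seven mixed points, all of multiplicity at least $6$. Lemma \ref{cover}(b) and \eqref{count} then give $d=21$ and $q=4$, which is absurd. So $n(p_0)=1$ for some mixed point $p_0$.

Consider a connected component of a class. Let it have $d'$ lines, of which $n'(p)$ pass through $p$. Counting pairs of lines at the mixed points gives
\[
\sum n^2=q^2,\qquad \sum n'n=d'q,\qquad \sum n'(n-n')=d'(q-d').
\]
Hence $\sum(qn'-d'n)^2=0$. At $p_0$ this shows that $q\mid d'$, so the class is connected.

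The function $Q_1/Q_2$ has no zeros or poles on a line of $\A_0$, so it is constant there. Adjacent lines give the same constant $\kappa$. Thus $Q_0$ divides $Q_1-\kappa Q_2$.
\end{proof}

\begin{example}\label{ex}
The following admissible colourings are not reduced multinets.

The full monomial arrangement $\G$ of $15$ lines has the classes
\[
Q_0=x(y^4-z^4),\qquad Q_1=y(z^4-x^4),\qquad Q_2=z(x^4-y^4).
\]
They satisfy $x^3Q_0+y^3Q_1+z^3Q_2=0$. The monodromy of $\G$ is known to be non-trivial \cite{D, PS2}.

For $\nu\in\{3,4\}$ and $\kappa\in\C\setminus\{0,1\}$, let $\B_\nu(\kappa)$ have the classes $Q_0=z^{\nu-3}(x^\nu-y^\nu)$ and
\[
Q_1=(x^\nu-z^\nu)(y^\nu-\kappa z^\nu),\qquad Q_2=(x^\nu-\kappa z^\nu)(y^\nu-z^\nu).
\]
They satisfy $Q_1-Q_2=(1-\kappa)z^3Q_0$. There are $15$ lines for $\nu=3$ and $21$ lines for $\nu=4$. These pencils are among the induced multinets of Bartz and Yuzvinsky \cite{BY}. For $\nu=3$ the triple line $z=0$ has been deleted, as in the constructions of \cite{DS}.
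\end{example}

\begin{theorem}\label{class3}
Let $d\le21$. An admissible colouring of $\A$ with three classes is either a reduced $3$-multinet or, up to a projective transformation and a permutation of the colours, one of the colourings of Example \ref{ex}.
\end{theorem}

\begin{proof}
Call a mixed point \emph{special} if $n_0,n_1,n_2$ are not all equal there. Its multiplicity is a multiple of $3$ and is at least $6$. Let $k$ be the number of special points. By Lemma \ref{balanced} we may assume $k\ge1$. In this proof $a,b,c$ denote the three colours in some order. By \eqref{count},
\begin{equation}\label{rule}
\sum_{p\in L\text{ special}}\bigl(n_c(p)-n_b(p)\bigr)=d_c-d_b\qquad\text{for }L\in\A_a .
\end{equation}

A line of $\A$ is \emph{private} to a special point $p$ if $p$ is the only special point on it. There are at least $m_p-k+1$ such lines. Call $p$ \emph{regular} if $d_c-n_c(p)$ does not depend on $c$. By \eqref{rule}, a special point with private lines of two colours is regular. If a regular point exists, the $d_c$ are not all equal.

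A sextuple special point has $(n_a,n_b,n_c)=(1,1,4)$ or $(3,3,0)$. We say that it has type $T_c$ or $S_c$, respectively.

\medskip
{\it Case (1): $k\le3$ and all special points are regular.}
Number the colours so that $d_0\neq d_1$ and $d_0\neq d_2$. By \eqref{rule}, each line of colour $1$ or $2$ contains exactly one special point. If $k=1$, then $n_1(p)=d_1$, and regularity makes all lines concurrent. So $k\ge2$.

Summing over the special points gives $d_1-d_2=k(d_1-d_2)$, so $d_1=d_2$. Hence there are integers $j\ne0$ and $\nu_i\ge1$ such that the special points $p_i$ have
\[
(n_0,n_1,n_2)=(\nu_i+3j,\nu_i,\nu_i),\qquad d_1=\sum\nu_i,\qquad d_0=d_1+3j .
\]
Suppose $k=3$. If $j<0$, then $\nu_i\ge3|j|$ and $d\ge24$. If $j>0$, the three points lie on at least $d_1+9j-3>d_0$ lines of colour $0$. Both are impossible, so $k=2$.

A line of colour $0$ through $p_1$ but not $p_2$ would meet a line of colour $1$ through $p_2$ in a non-special mixed point. No line of colour $2$ could pass through that point, since all such lines contain $p_1$ or $p_2$. So there is no such line, and by symmetry $n_0(p_1)=n_0(p_2)=\delta$, where $\delta=1$ if $p_1p_2\in\A$ and $\delta=0$ otherwise. It follows that $\nu_1=\nu_2=\nu=\delta-3j$ and $d=5\nu+\delta$. Hence $(\nu,\delta)=(3,0)$ or $(4,1)$.

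Send $p_1p_2$ to infinity, so that for $c=1,2$ the lines of colour $c$ are $x=\xi$ with $\xi\in X_c$ and $y=\eta$ with $\eta\in Y_c$. The $\nu$ affine lines of colour $0$ are graphs of affine maps taking $X_1$ to $Y_2$ and $X_2$ to $Y_1$. We may assume that one of these maps is the identity. The affine maps preserving both $X_1$ and $X_2$ then form a finite group of order at least $\nu$. After a translation, it is a group of rotations about $0$. As $|X_1|=|X_2|=\nu$, the order is $\nu$, and $X_1,X_2$ are orbits. Rescaling gives $\B_\nu(\kappa)$.

\medskip
{\it Case (2): $k\le3$ and some special point $p$ is not regular.}
The private lines of $p$ all have one colour $c$, and admissibility gives $n_a(p)+n_b(p)\ge2$. Therefore $k=3$, the special points form a triangle, $n_a(p)=n_b(p)=1$, and the two sides at $p$ have colours $a$ and $b$. A private line gives $d_a=d_b$.

If the other end of the side of colour $a$ were regular, \eqref{rule} would give $n_c(p)=n_b(p)$, which is false. The same holds for the side of colour $b$. So the above description applies to all three vertices. The sides thus have three different colours, and $d_0=d_1=d_2$. By \eqref{rule} the vertices have the same multiplicity, which is $6$ by Lemma \ref{cover}(a). Let $p_c$ be the vertex of type $T_c$.

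Suppose that a line $K$ of colour $0$ contains no vertex. The function $Q_1/Q_2$ is constant on $K$, and on each of the four lines of colour $0$ through $p_0$. The latter four constants are distinct, since near $p_0$ the function is a unit times the quotient of the equations of the two sides. So $K$ meets at least three of these four lines at points where $Q_1=Q_2=0$. These are non-special mixed points with $n_0\ge2$, so their multiplicity is at least $6$. Together with the vertices, these three collinear points contradict Lemma \ref{cover}(b). Hence $d_0=5$ and $d=15$.

Take the sides as coordinate lines. The other lines are $y=\xi z$, $z=\eta x$ and $x=\zeta y$, with $\xi,\eta,\zeta$ in four-element sets $X,Y,Z\subset\C^*$. Admissibility gives $XY\subset Z^{-1}$. Thus $X,Y,Z$ are cosets of the group of fourth roots of unity, and rescaling gives $\G$.

\medskip
By Lemma \ref{cover}(a), only the next two cases remain. We show that neither occurs.

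\medskip
{\it Case (3): $k=4$, with multiplicities $9,6,6,6$.}
Here $d=21$ and equality holds in Lemma \ref{cover}(a). Note that a point of type $T_c$ has a private line of colour $c$, which forces $d_a=d_b$. Let $p$ be the point of multiplicity $9$.

Suppose that $p$ is regular. If its join with another special point has colour $c$, then that point has type $T_c$ by \eqref{rule}, and $d_a=d_b$. As the sizes are not all equal, $c$ is the same for the three joins. So $(n_a,n_b,n_c)(p)$ is $(1,1,7)$ or $(2,2,5)$, and $(d_a,d_b,d_c)$ is $(5,5,11)$ or $(6,6,9)$, respectively. Summing \eqref{rule} over $\A_a$ gives $15=30$ or $15=18$, a contradiction.

Suppose that $p$ is not regular. Its six private lines have one colour $c$. So we may assume that $(n_a,n_b,n_c)(p)$ is $(1,1,7)$ or $(3,0,6)$, and we have $d_a-d_b=n_a(p)-n_b(p)$. A line of colour $a$ through $p$ contains exactly one more special point $p'$. Since $p$ is not regular, \eqref{rule} gives $d_c-d_b=9$ or $3$.

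If $d_c-d_b=9$, all lines of colour $a$ pass through $p$. Then $d_a=n_a(p)$ and $d_b=n_b(p)$, so $d=12$, which is false. If $d_c-d_b=3$, then $p'$ has type $S_c$ or $T_b$. For type $S_c$, a second line of colour $a$ through $p'$ has $\sum(n_c-n_b)\le0$, contradicting \eqref{rule}. For type $T_b$ we get $d_a=d_c$, so $d_a-d_b=3$. But the line of colour $c$ through $p'$ avoids $p$ and has $\sum(n_a-n_b)\le0$, again a contradiction.

\medskip
{\it Case (4): $4\le k\le7$ and all special points are sextuple.}
Here $d\ge18$, and $d=21$ if $k\ge5$. Number the colours so that $d_1=d_0+3g$ and $d_2=d_1+3g'$, with $g,g'\ge0$. If $\#$ counts the points of the given types on a line, \eqref{rule} reads
\begin{equation}\label{table}
\begin{array}{ll}
\#\{S_1,T_2\}-\#\{S_2,T_1\}=g' &\text{on a line of colour }0,\\
\#\{S_0,T_2\}-\#\{S_2,T_0\}=g+g'\quad &\text{on a line of colour }1,\\
\#\{S_0,T_1\}-\#\{S_1,T_0\}=g &\text{on a line of colour }2.
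\end{array}
\end{equation}
Let $s_c$ and $\tau_c$ be the total numbers of points of types $S_c$ and $T_c$, and put $w_c=3s_c-\tau_c$. Summing over $\A_2$ and over $\A_0$ gives
\begin{equation}\label{sums}
w_0-w_1=gd_2,\qquad w_1-w_2=g'd_0 .
\end{equation}
When the right side in \eqref{table} is positive, a line with a negatively counted point has at least three special points. By Lemma \ref{cover}(c), it follows that $s_2=0$ if $g+g'>0$, and that $s_1=\tau_0=0$ if $g>0$. Whenever $k\ge6$, we use Lemma \ref{cover}(b) without further mention.

\smallskip
{\it Case (4.1): $g=g'=0$.}
A point of type $S_c$ has no private line, so it can occur only if $k=7$. For $k\le5$, \eqref{sums} would thus give $3\mid k$. So $k\ge6$ and $d_0=d_1=d_2=7$.

Among the joins of a point of type $T_c$ with the other special points, at least three have colour $c$, and these lead to points of type $T_c$. But four such points require $16-6>7$ lines of colour $c$. So all $\tau_c$ vanish and $k=7$, whereas \eqref{sums} gives $s_0=s_1=s_2$. This is a contradiction.

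\smallskip
{\it Case (4.2): $g=0<g'$.}
Put $n=d_0=d_1$, so that $d=3(n+g')$. At a point of type $T_0$, the line of colour $1$ contains at least two more special points, and each of the four lines of colour $0$ contains at least one more. This gives $k\ge7$ with three points on a line, which is impossible. So $\tau_0=0$, and likewise $\tau_1=0$. Then $s_0=s_1$.

If $s_0>0$, each of the three lines of colour $2$ through a point of type $S_0$ contains a point of type $S_1$. So $s_0=s_1=3$. The join of two points of type $S_0$ shows that $g'=2$. Thus $n=5$, and \eqref{sums} gives $\tau_2=1$, so $k=7$. A line of colour $2$ through the point of type $T_2$ now violates \eqref{table}.

So all special points have type $T_2$, and $k=ng'$. If $k=4$ then $d\le15$, and if $k=5$ then $d=18$. Both values are too small. If $k\ge6$, then $n+g'=7$ and $g'\le2$, so $k=n=6$ and $g'=1$. All $15$ joins then have colour $2$, although $d_2=9$.

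\smallskip
{\it Case (4.3): $g>0$.}
Only the types $S_0,T_1,T_2$ occur, and \eqref{sums} becomes
\[
3s_0+\tau_1=gd_2,\qquad \tau_2-\tau_1=g'd_0 .
\]
Suppose $\tau_1+\tau_2>0$. By \eqref{table}, a point of type $T_1$ or $T_2$ has at most one private line. Hence $k\ge6$ and $g+g'\le2$. If $g'>0$, then $g=g'=1$ and $d_2=10$. The first row of \eqref{table} then excludes $T_1$, leaving $3s_0=10$, which is absurd. If $g'=0$, then $1\le\tau_1=\tau_2\le3$, and a line of colour $1$ through a point of type $T_1$ gives $g=1$. Then $d_2=8$ and $s_0=2$. The join of the two points of type $S_0$ violates \eqref{table}.

So all special points have type $S_0$, with $3k=gd_2$ and $g'd_0=0$. If $k=7$, then $g=2$ and $21=2d_2$, which is absurd. If $k\le6$, a private line gives $g=1$, so $d_2\ge12$. For $g'=0$ this gives $d\ge24$. For $d_0=0$ it gives $d_1=3$, so that all special points lie on the same three lines. Both are impossible.
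\end{proof}

\section{Mod 2 colourings}

\begin{definition}
A colouring with two classes is \emph{even} if every mixed point lies on an even number of lines of each class. A colouring with four classes is \emph{admissible} if each of the three ways of merging the classes in pairs gives an even colouring.
\end{definition}

By \eqref{count}, both classes of an even colouring have even size. For an admissible colouring with four classes, the four numbers $n_c(p)$ at a mixed point have the same parity. We call the point \emph{even} or \emph{odd} accordingly.

The next lemma excludes certain $(16_4)$ configurations over $\C$. Over the reals there is no $(16_4)$ configuration at all \cite{BS}. We use the following result of Dunn, Miller, Wakefield and Zwicknagl. The \emph{Hesse arrangement} is the union of the four singular members of the pencil spanned by $x^3+y^3+z^3$ and $xyz$.

\begin{theorem}[{\cite[Theorem 1.3]{DMWZ}}]\label{nets}
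Every complex $(4,3)$-net is projectively equivalent to the Hesse arrangement. There is no complex $(4,q)$-net with $q=4,5,6$.
\end{theorem}

\begin{lemma}\label{16}
No arrangement has an even colouring with two classes of $8$ lines in which all mixed points are quadruple.
\end{lemma}

\begin{proof}
Call the colours red and blue. Let $\Gamma$ be the graph on the red lines whose edges are the mixed points. It is $4$-regular. Each blue line defines a perfect matching of $\Gamma$. Every edge lies in exactly two of these eight matchings, and two of them share at most one edge.

The complement $\overline\Gamma$ is a cubic graph on $8$ vertices. It is either two copies of $K_4$ or one of the five connected graphs below, see \cite{RW}. We exclude the connected ones.

\smallskip
{\it (1) Two copies of $K_4$ minus an edge, joined by two edges.} Each of the two quadruples of vertices spans a single edge of $\Gamma$. A perfect matching containing one of these edges contains the other. So two matchings share two edges.

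\smallskip
{\it (2) The cube.} Now $\Gamma$ consists of two copies of $K_4$ joined by four disjoint edges, and a perfect matching uses an even number of these four. If one of our matchings used all four, it would share two with another. So four matchings use two of them, and four use none. Since $K_4$ has only three perfect matchings, two of the latter share two edges.

\smallskip
{\it (3) The prism with a vertex replaced by a triangle.} The graph $\overline\Gamma$ has triangles $\{a,a_u,a_v\}$ and $\{b,b_u,b_v\}$, and edges $uv,ab,ua_u,ub_u,va_v,vb_v$. A perfect matching of $\Gamma$ sends $u$ and $v$ into different triangles. So each choice of one edge from $\{ua_v,ua\}$ and one from $\{vb_u,vb\}$ occurs in exactly one of our matchings. Three of these are forced, in turn, to be
\[
\{ua_v,vb_u,ab_v,a_ub\},\quad \{ua,vb_u,a_ub_v,a_vb\},\quad \{ua,vb,a_ub_u,a_vb_v\}.
\]
By the symmetry exchanging $u$ and $v$, the matching containing $va$ and $ub$ also contains $a_ub_u$ and $a_vb_v$. This is a contradiction.

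\smallskip
{\it (4) $K_{3,3}$ with a vertex replaced by a triangle.} The edges of $\Gamma$ are $uv$, $ua_i$, $va_i$, $x_ix_j$ and $x_ia_j$, for distinct $i,j\in\{1,2,3\}$. Let $\{i,j,k\}=\{1,2,3\}$. Of the two matchings through $x_ix_j$, one contains $x_ka_i$ and the other contains $x_ka_j$. Call them $N_{ki}$ and $N_{kj}$. Let $f(k,i)\in\{u,v\}$ be the partner of $a_k$ in $N_{ki}$. Then $f(k,i)\ne f(k,j)$.

The matchings $N_{ki}$ and $N_{ji}$ must match $\{a_j,a_k\}$ with $\{u,v\}$ in different ways, so $f(k,i)=f(j,i)$. Thus $f(k,i)$ depends only on $i$, and it defines an injection $\{1,2,3\}\to\{u,v\}$. This is absurd.

\smallskip
{\it (5) The Wagner graph.} Now $\Gamma$ has vertex set $\Z/8$, short edges $\{i,i+1\}$ and long edges $\{i,i+2\}$. A perfect matching has an even number of short edges. Those with exactly two are
\[
N_i=\bigl\{\{i,i+2\},\{i+1,i+3\},\{i+4,i+5\},\{i+6,i+7\}\bigr\}.
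\]
A matching with four short edges shares at least two edges with every perfect matching that meets it, so it is not one of ours. Since the short edges are covered $16$ times, our eight matchings are the $N_i$.

Pass to the dual plane. We obtain red points $P_i$, blue points $B_i$ and $16$ lines, each containing exactly four of these points:
\[
\alpha_i\ni P_i,P_{i+2},B_{i-1},B_i,\qquad\quad \alpha'_i\ni P_i,P_{i+1},B_{i+2},B_{i+4}.
\]
Put $\alpha_4$, which contains $P_4,P_6,B_3,B_4$, at infinity. Take $P_0=(0,0)$, $P_1=(0,1)$ and $P_2=(1,0)$. Then
\begin{gather*}
\alpha_0':x=0,\qquad \alpha_1':x+y=1,\qquad \alpha'_2:x=1,\qquad \alpha'_7:x+y=0,\\
\alpha_2:x=1+sy,\qquad \alpha_6:x=ty,\qquad\text{with } s,t\ne0,-1 .
\end{gather*}
Intersecting these lines gives
\[
B_1=\Bigl(\tfrac1{1+s},\tfrac{-1}{1+s}\Bigr),\quad B_2=\Bigl(0,\tfrac{-1}s\Bigr),\quad B_5=\Bigl(\tfrac t{1+t},\tfrac1{1+t}\Bigr),\quad B_6=\Bigl(1,\tfrac1t\Bigr).
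\]
Hence $\alpha_3$ is $x+y=-1/s$ and $\alpha_5$ is $x=t/(1+t)$. It follows that $P_3=(1,-1-\frac1s)$ and $P_7=(\frac t{1+t},\frac{-t}{1+t})$.

Collinearity of $P_1,P_3,B_1$ gives $-2-1/s=-2-s$, so $s=1$. Collinearity of $P_1,P_7,B_6$ gives $-2-1/t=1/t-1$, so $t=-2$. Then $P_5=\alpha_3\cap\alpha_5=(2,-3)$ and $B_6=(1,-\frac12)$, so $\alpha'_4$ has slope $-\frac52$. But $\alpha_4'$ meets $\alpha_2$ at infinity, in $P_4$, so its slope is $1$. This is a contradiction.

\smallskip
So $\overline\Gamma$ is two copies of $K_4$, and the same holds for the blue lines. The four resulting quadruples of lines form a $(4,4)$-net, contrary to Theorem \ref{nets}.
\end{proof}

\begin{prop}\label{four}
Let $14\le d\le22$, and suppose that
\begin{equation}\label{ineq}
\sum_p m_p(m_p-2)\le\tfrac23d^2-2d,\qquad\quad \sum_{p\in\Sigma_2}m_p^2\ge d^2 .
\end{equation}
Then $\A$ has no admissible colouring with four classes.
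\end{prop}

\begin{proof}
Assume that there is such a colouring.

\medskip
{\it Step 1. Merged classes differ in size by at most $6$.}

The two inequalities give $\sum_{\Sigma_2}m_p(m_p-4)\le d(d-12)/3$. Consider an even colouring with sizes $d'\le d''$ and local numbers $n',n''$. Summing over its mixed points, $\sum n'n''=d'd''$ and $\sum n'(n'-1)\le d'(d'-1)$. At a mixed point of multiplicity $m$,
\[
n'n''-2n'(n'-1)=n'(m+2-3n')\le\tfrac13m(m-4).
\]
This is checked directly for $m=4,6$. For $m\ge8$ it follows from the upper bound $(m+2)^2/12$. Therefore
\[
d'(d+2-3d')\le\tfrac19d(d-12)<3(d-12).
\]
If $d''-d'\ge8$, then either $d'\in\{2,4\}$, or $d'=6$ and $d\ge20$. The left side is then $2d-8$, $4d-40$ or $6d-96$. In each case it is at least $3(d-12)$, a contradiction.

\medskip
{\it Step 2. The possible sizes.}

For two colours $a,b$ and a mixed point $p$, put
\[
\lambda_{ab}(p)=\tfrac12\sum_cn_c(n_c-2)+2n_an_b=\tfrac12m_p(m_p-2)-\sum_{c<c'}n_cn_{c'}+2n_an_b .
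\]
The first expression shows that $\lambda_{ab}(p)\ge0$, at even and at odd points. By \eqref{count} and \eqref{ineq},
\begin{equation}\label{loss}
\sum_{p\text{ mixed}}\lambda_{ab}(p)\le\sigma:=\tfrac13d^2-d-\sum_{c<c'}d_cd_{c'}+2d_ad_b .
\end{equation}
We use this whenever $a,b$ are two smallest classes. Order the sizes as $d_0\le d_1\le d_2\le d_3$, and put
\[
A=d_2+d_3-d_0-d_1,\quad B=d_1+d_3-d_0-d_2,\quad C=d_0+d_3-d_1-d_2 .
\]
Then $6\ge A\ge B\ge|C|$ and $A\equiv B\equiv C\equiv d\pmod 4$. Moreover,
\[
0\le4\sigma=\tfrac13d(d-12)-A(d-A)+BC .
\]
For $d=14,16,18,20,22$ these conditions have nine solutions in total. In each of them three classes have the same size $n$. We renumber the colours so that these classes are $\A_1,\A_2,\A_3$, and we put $e=|\A_0|$. The solutions are:
\[
\begin{array}{c|cc|ccccc|cc}
n&4&5&4&3&4&5&4&5&6\\
e&4&5&6&9&8&7&10&3&4\\ \hline
\lfloor\sigma\rfloor&5&13&2&0&1&9&3&0&7
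\end{array}
\]

\medskip
{\it Step 3. If $e\ge n$, then $Q_1,Q_2,Q_3$ belong to a pencil.}

Here \eqref{loss} applies to every pair in $\{1,2,3\}$, with $\lfloor\sigma\rfloor\le13$. Consider a point where at least two of $n_1,n_2,n_3$ are positive. The bound $\lambda_{ab}\le13$ leaves, up to order, only
\[
(n_1,n_2,n_3)=(1,1,1),\quad(2,2,2),\quad(2,2,0),\quad(3,1,1).
\]
Call the point a \emph{base point} in the first two cases, and \emph{skew} in the last two. The sum $\lambda_{12}+\lambda_{13}+\lambda_{23}$ is at least $8$ for $(2,2,0)$ and at least $14$ for $(3,1,1)$. Its total over all mixed points is at most $39$.

Let $\{a,b,c\}=\{1,2,3\}$. By \eqref{count}, a line of colour $a$ through a point with $n_b\neq n_c$ contains a second skew point. So a point of type $(2,2,0)$ forces five skew points, with total at least $40$. If there is none, a point of type $(3,1,1)$ forces three of that type, with total at least $42$. Hence there are no skew points. The arrangement $\A_1\cup\A_2\cup\A_3$ is essential because $n\geq3$, and Lemma \ref{balanced} applies to it.

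\medskip
{\it Step 4. The case $e=n$.}

Step 3 applies to any three colours, so every mixed point has type $(1,1,1,1)$ or $(2,2,2,2)$. A point of the second type has $\lambda_{ab}=8$. If one exists, it is therefore unique and $n=5$. Its eight lines then contain $8\cdot3=24$ other mixed points, whereas \eqref{count} allows only $25-4=21$. So $\A$ is a $(4,4)$-net or a $(4,5)$-net, contrary to Theorem \ref{nets}.

\medskip
{\it Step 5. The case $e>n$.}

Let $L\in\A_0$. At a point of $L$ which is not a base point, at most one of $n_1,n_2,n_3$ is non-zero, and it is even. So $Q_a|_L=Uf_a^2$ for $a=1,2,3$, where $U$ accounts for the base points and the $f_a$ are pairwise coprime binary forms of a common degree $j_L\le2$. By Step 3 the $f_a^2$ are linearly dependent. This excludes $j_L=1$.

If $j_L=2$, the map $f_1^2/f_2^2$ has degree $4$ and total ramification $6$. So $f_1f_2f_3$ has six distinct roots. Each root is an even point, so it lies on a second line $L'$ of colour $0$, and $j_{L'}>0$. Consequently $J=\sum_{L\in\A_0} 2j_L$ is either $0$ or at least $28$.

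By \eqref{count},
\[
n(e-n)-J=\sum_{\text{base points}}n_1(n_0-n_1).
\]
At a base point, $\lambda_{12}$ equals $\frac12(n_0-1)^2$ if $n_1=1$, and $8+\frac12n_0(n_0-2)$ if $n_1=2$. Since $n_0\equiv n_1\pmod2$, in both cases $n_1|n_0-n_1|\le\lambda_{12}$. Thus $|n(e-n)-J|\le\lfloor\sigma\rfloor$. In the five columns with $e>n$, however, $n(e-n)$ equals $8,18,16,10,24$. Each value lies strictly between $\lfloor\sigma\rfloor$ and $28-\lfloor\sigma\rfloor$, a contradiction.

\medskip
{\it Step 6. The case $e=n-2$.}

Now $\sum\lambda_{0a}\le7$ for $a=1,2,3$. An even mixed point on a line of colour $0$ would have some $\lambda_{0a}\ge8$. So all mixed points on these lines are odd. An odd point not of type $(1,1,1,1)$ has $\lambda_{0a}\ge2$ for all $a$, and $\lambda_{0a}\geq6$ for some $a$. Hence there is at most one such point. Applying \eqref{count} to a line of colour $0$ through it gives $n_1=n_2=n_3$ there. The bound \eqref{loss} then forces $(n_0,n_1,n_2,n_3)=(3,1,1,1)$ and $e=4$.

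In all cases $\A_0$ is connected, and for $a,b\in\{1,2,3\}$ the function $Q_a/Q_b$ is constant on each line of $\A_0$. After rescaling the $Q_a$ we get
\[
Q_a-Q_b=Q_0\,C_{ab}\qquad(a\neq b),
\]
with non-zero quadratic forms $C_{ab}$. At a point of type $(3,1,1,1)$ the left side would have multiplicity $1$ and the right side multiplicity at least $3$. So all odd points have type $(1,1,1,1)$.

A line of colour $a\ne0$ thus contains $e$ odd points. For each $b\neq0,a$ it contains exactly one further point with $n_b>0$. At that point $n_b=2$, and by symmetry $n_a=2$. These points pair off the lines of $\A_a$. So $n=6$, and there are three such points for each pair $a,b$. They are singular points of $C_{ab}$, so $C_{ab}$ is the square of a linear form.

Since $C_{12}+C_{23}+C_{31}=0$, the three linear forms are proportional. They define a line $K$, which is not in $\A_1\cup\A_2\cup\A_3$ because the $Q_a$ are coprime. A line of colour $a$ meets $K$ only once. Hence $K$ contains three points, each lying on two lines of each of the colours $1,2,3$.

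Send $K$ to infinity. In suitable coordinates the lines of colour $a$ are given by $x\in X_a$, $y\in Y_a$ and $x+y\in Z_a$, for two-element sets $X_a,Y_a,Z_a$. Every affine intersection of lines of colours $1$ and $2$ is an odd point. So $X_1+Y_2\subset Z_3$. This is impossible, since $|X_1+Y_2|\ge3$.
\end{proof}

\section{Multinets and monodromy}

We first collect the known results that we need. For a prime $\ell$, let $Z_\ell(\A)$ be the space of functions $\eta:\A\to\F_\ell$ satisfying the following conditions at each point $p$. If $\ell\mid m_p$, then $\sum_{L\ni p}\eta(L)=0$. If $\ell\nmid m_p$, then $\eta$ is constant on the lines through $p$. The \emph{Aomoto--Betti number} is
\[
\beta_\ell(\A)=\dim Z_\ell(\A)-1,
\]
see \cite{PS2}. The non-constant elements of $Z_3(\A)$ are exactly the admissible colourings with three classes. Those of $Z_2(\A)$ are exactly the even colourings.

\begin{theorem}[\cite{CO, PS1}]\label{modular}
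One has $b_{\ell^s}(\A)\le\beta_\ell(\A)$ for every prime $\ell$ and every $s\ge1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{XYZ}}]\label{xyz}
If $m>1$ and $b_m(\A)\neq0$, then for all real numbers $x_L$, $L\in\A$, one has
\[
\Bigl(\sum_{L\in\A}x_L\Bigr)^2\le\sum_{p\in\Sigma_m}\Bigl(\sum_{L\ni p}x_L\Bigr)^2 .
\]
\end{theorem}

\begin{theorem}[{\cite[Proposition 11.3.1]{La}}]\label{langer}
If $m_p\le 2d/3$ for all points $p$, then $\sum_pm_p\ge d^2/3+d$.
\end{theorem}

Since $\sum_p m_p(m_p-1)=d(d-1)$, Langer's inequality is equivalent to the first inequality in \eqref{ineq}.

By \cite{DP}, the part of $H^1(F,\mathbb Q)$ with eigenvalues different from $1$ is a pure Hodge structure of weight $1$. So is its $(-1)$-eigenspace, and therefore $b_2(\A)$ is even.

The next proof uses relations of the form $\sum Q_cR_c^3=0$. Their link with cubic roots of unity in the Alexander polynomial goes back to Cogolludo-Agust\'in and Libgober \cite{CL}.

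\begin{prop}\label{b3}
If $d\le23$, then $b_3(\A)=\beta_3(\A)\le2$. The value $2$ can occur only for $d=9$ or $18$. The arrangements of Example \ref{ex} have $\beta_3=1$.
\end{prop}

\begin{proof}
If $3\nmid d$, both numbers vanish. So let $3\mid d$, and hence $d\le21$. Put $\epsilon=\exp(2\pi i/3)$ and $\mathcal O=\Z[\epsilon]$. Let $\rho$ be the character of $\pi_1(M)$ sending every meridian to $\epsilon$, so that $b_3(\A)=\dim H^1(M,\C_\rho)$.

The crossed homomorphisms $u:\pi_1(M)\to\mathcal O$, defined by $u(gg')=u(g)+\rho(g)u(g')$, form a free $\mathcal O$-module of rank $b_3(\A)+1$. Reduction modulo $1-\epsilon$ and evaluation on meridians map this module onto a subspace $V\subset\F_3^\A$ with $\dim V\le b_3(\A)+1$. We claim that $Z_3(\A)\subset V$. Together with Theorem \ref{modular}, this gives $b_3(\A)=\beta_3(\A)$.

The constant function $1$ is the image of $(\rho-1)/(\epsilon-1)$. Let $\eta\in Z_3(\A)$ be non-constant. By Theorem \ref{class3}, Lemma \ref{balanced} and Example \ref{ex}, there are forms $R_c$ of degree at most $1$ such that the $Q_cR_c^3$ are pairwise coprime members of a pencil. This pencil maps $M'=M\setminus\{R_0R_1R_2=0\}$ to $\PP^1$ minus three points.

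The fundamental group of the target is generated by meridians $\gamma_0,\gamma_1,\gamma_2$, with the single relation $\gamma_0\gamma_1\gamma_2=1$. It acts on $\mathcal O$ by
\[
\gamma_c(w)=\epsilon w+u_c,\qquad(u_0,u_1,u_2)=(0,1,-\epsilon^2),
\]
because $u_0+\epsilon u_1+\epsilon^2u_2=0$. Each $\gamma_c^3$ acts trivially. The meridian of a line of multiplicity $r$ in $Q_cR_c^3$ maps to a conjugate of $\gamma_c^r$. Here $r\equiv1\pmod 3$ for the lines of $\A$, and $r=3$ otherwise. So the action of $\pi_1(M')$ factors through $\pi_1(M)$, and it has the form $w\mapsto\rho(g)w+u(g)$ for a crossed homomorphism $u$. Since $u_c\equiv c$ modulo $1-\epsilon$, the image of $u$ is $\eta$. This proves the claim.

For $\G$ and $\B_\nu(\kappa)$, the double points force any element of $Z_3$ to be constant on $\A_1$ and on $\A_2$. The triple points and the remaining double points then determine its values on $\A_0$. Thus $\beta_3=1$.

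For any other arrangement, Theorem \ref{class3} shows that each non-constant element of $Z_3(\A)$ takes its three values equally often. Choose a basis of $Z_3(\A)$ modulo constants. By orthogonality of characters, the resulting map $\A\to\F_3^{\beta_3(\A)}$ has fibers of equal size. So $3^{\beta_3(\A)}$ divides $d$.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be an essential arrangement of $d\le23$ complex lines, with points of arbitrary multiplicity. If $d=20$, assume that $t_4\le24$.
\begin{enumerate}
\item If $\A$ is the Hesse arrangement, then $\Delta_\A(t)=(t-1)^{11}(t+1)^2(t^2+1)^2$. Otherwise
\[
\Delta_\A(t)=(t-1)^{d-1}(t^2+t+1)^{\beta_3(\A)},\qquad\beta_3(\A)\le2 .
\]
Thus the intersection lattice determines $h^1$ up to conjugacy.
\item One has $h^1\ne Id$ if and only if $\A$ carries a reduced $3$-multinet or is projectively equivalent to the Hesse arrangement, to $\G$, to some $\B_3(\kappa)$ or to some $\B_4(\kappa)$.
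\item If all multiplicities are at most $5$, then $h^1\neq Id$ if and only if $\A$ is a $(3,q)$-net with $q\le7$ or the Hesse $(4,3)$-net.
\end{enumerate}
If $d=20$ and $t_4\ge25$, one still has $\Delta_\A(t)=(t-1)^{19}(t^2+1)^{b_4(\A)}$.
\end{theorem}

\begin{proof}
Let $d\le23$, with no assumption on $t_4$, and suppose that $b_m(\A)\ne0$ for some $m\ne1,3$. We show that either $\A$ is the Hesse arrangement, or $m=4$, $d=20$ and $t_4\ge25$. All points of $\Sigma_m$ have multiplicity at least $r=\max(m,4)$, and Theorem \ref{xyz} gives
\begin{equation}\label{sq}
\sum_{p\in\Sigma_m}m_p^2\ge d^2 .
\end{equation}

We first check the hypothesis of Theorem \ref{langer}. Fix a point of multiplicity $\mu$, and let $s=d-\mu\geq1$. Any other point $p\in\Sigma_m$ lies on at least $m_p-1$ of the $s$ lines missing the fixed point, and $m_p^2\le\frac83(m_p-1)(m_p-2)$. Counting pairs of these lines in \eqref{sq} gives $(\mu+s)^2\le\mu^2+\frac83s^2$. So $\mu<s$, as required. We obtain
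\begin{equation}\label{chain}
\Bigl(1-\frac2r\Bigr)d^2\le\sum_{p\in\Sigma_m}m_p(m_p-2)\le\sum_pm_p(m_p-2)\le\frac23d^2-2d .
\end{equation}
For $r\ge5$ this requires $d\ge30$. Hence $m\in\{2,4\}$, and then \eqref{chain} gives $d\ge12$.

\medskip
{\it Case (1): $d=12$.}
Equality holds throughout \eqref{chain}, so $t_4=9$. A line contains at most three quadruple points. As there are $36$ incidences, each line contains exactly three. The nine points and twelve lines therefore form an affine plane of order $3$. Its parallel classes form a $(4,3)$-net, so $\A$ is the Hesse arrangement by Theorem \ref{nets}.

\medskip
{\it Case (2): $m=2$ and $14\le d\le22$.}
Since $b_2(\A)$ is even, Theorem \ref{modular} gives $\beta_2(\A)\ge2$. Two elements of $Z_2(\A)$ that are independent modulo constants define a map $\A\to\F_2^2$. This is an admissible colouring with four classes. Both inequalities \eqref{ineq} hold, so Proposition \ref{four} gives a contradiction.

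\medskip
{\it Case (3): $m=4$ and $d\in\{16,20\}$.}
By \eqref{sq} and \eqref{chain},
\begin{equation}\label{rest}
\frac12\sum_{p\in\Sigma_4}m_p(m_p-4)+\sum_{p\notin\Sigma_4}m_p(m_p-2)\le\frac{d^2}6-2d .
\end{equation}

Let $d=16$. The right side is less than $11$, so the only even multiplicities are $2$ and $4$. Also $t_4\le17$ by \eqref{chain}. Theorem \ref{modular} provides an even colouring, with sizes $d'\le d''$, and all its mixed points are quadruple. Their number is $d'd''/4\le\binom{d'}2$, so $d'\ge6$. Lemma \ref{16} excludes $d'=8$. For $d'=6$ there are $15$ mixed points and at most two other quadruple points. Theorem \ref{xyz}, applied to the indicator function of the larger class, gives $100\le15\cdot4+2\cdot16=92$. This is a contradiction.

Let $d=20$. The right side of \eqref{rest} is less than $27$. So $\Sigma_4$ consists of quadruple points and at most one point of multiplicity $8$. If such a point exists, \eqref{sq} gives $t_4\ge21$. On the other hand, each quadruple point lies on at least three of the twelve lines missing it. Each of these lines thus contains at most five quadruple points, and $t_4\le20$. So there is no point of multiplicity $8$, and \eqref{sq} gives $t_4\ge25$.

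\medskip
For the Hesse arrangement, the elements of $Z_2$ are the functions which are constant on each of the four triangles, with the four values summing to zero. So $\beta_2=2$. A $4$-net with $\beta_2\le2$ has $b_2=b_4=2$ by \cite[Theorem 1.7]{PS2}. Also $b_3=0$, since $\Sigma_3$ is empty.

Part (1) and the last assertion now follow from Proposition \ref{b3}. Note that being the Hesse arrangement is a property of the lattice, by Theorem \ref{nets}. Part (2) follows from (1) and Theorem \ref{class3}. For (3), observe that the arrangements of Example \ref{ex} have points of multiplicity at least $6$, as does every reduced $3$-multinet which is not a net.
\end{proof}

\begin{remark}\label{open}
The natural general statement is part (3) of Theorem \ref{main} with no bound on $d$ or $q$. We neither prove nor disprove it. By \cite{PS2}, it amounts to showing that $b_2(\A)=b_4(\A)=b_5(\A)=0$ for every arrangement with multiplicities at most $5$, other than the Hesse arrangement.

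The first case that our arguments leave undecided is $b_4(\A)$ for $d=20$. By the above proof, an arrangement of $20$ lines with $b_4(\A)\neq0$ would have an even colouring and $25\le t_4\le28$. We do not know of any arrangement of $20$ complex lines with so many quadruple points.
\end{remark}

\end{document}
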